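\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\I}{\mathbb I}
\newcommand{\J}{\mathbb J}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fN}{\mathfrak N}
\newcommand{\s}{\mathfrak s}
\newcommand{\Y}{\mathscr Y}
\newcommand{\SY}{\mathscr{SY}}
\newcommand{\Yi}{\mathbf Y_\imath}
\newcommand{\rv}[1]{\langle #1\rangle}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\sdim}{sdim}
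\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title[Twisted super Yangians of classical type]{Drinfeld presentations of twisted super Yangians\\ of classical type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give Drinfeld current presentations of the twisted super Yangians of the four classical series of supersymmetric pairs, $(\gl,\gl\oplus\gl)$, $(\gl,\osp)$, $(\osp,\osp\oplus\osp)$ and $(\osp,\gl)$, and identify them with the R-matrix presentations by Gauss decomposition. The pair may be any one of positive rank, quasi-split or not, and the Gauss decomposition may have blocks of any size. Finitely many Serre relations suffice. This extends a theorem of K.~Lu on quasi-split type A. We also show that the Serre relations in that theorem are insufficient for some parity sequences, and we supply the missing ones.
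\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Sklyanin's reflection equation \cite{Sk}, taken with a rational R-matrix, defines deformations of twisted current algebras known as twisted Yangians. They were constructed by Olshanski in types AI and AII \cite{Ol}, by Molev and Ragoucy in type AIII \cite{MR}, and by Guay and Regelskis in types B, C, D \cite{GR}. Super versions in type A are studied in \cite{BR,RS,Lu1}, and orthosymplectic solutions of the reflection equation in \cite{AACDFR}.

Current presentations came much later. Lu, Wang and Zhang found them for split pairs \cite{LWZ1,LWZ2}, and Lu and Zhang for quasi-split pairs \cite{LZ}. They were matched with the R-matrix presentations by Gauss decomposition in type A in \cite{LWZ1,LZ}, and for the split and quasi-split pairs of types B, C, D by Regelskis \cite{Re1,Re2}. Parabolic presentations in types AI and AII appear in \cite{LPTTW}. For superalgebras, the only case we know to have been treated is quasi-split type A, by Lu \cite{Lu}. There the involution of $\gl_{M|N}$ reverses a basis with a symmetric parity sequence. Thus $MN$ is even, and up to conjugacy one involution is covered for each $(M,N)$.

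Our aim is to remove these restrictions. We treat the pairs
\[
(\gl,\gl\oplus\gl),\qquad(\gl,\osp),\qquad(\osp,\osp\oplus\osp),\qquad(\osp,\gl)
\]
with arbitrary dimensions and parities. To each admissible decomposition of the natural module into blocks we attach a superalgebra $\Yi$, generated by a block diagonal Cartan current and by root currents of height one (Definition~\ref{def:Dr}). The main result, Theorem~\ref{thm:main}, is that Gauss decomposition gives an isomorphism
\[
\Yi\cong\Y
\]
with the twisted super Yangian $\Y$ in R-matrix presentation. The finest decompositions give Drinfeld presentations, and the others give parabolic presentations in the sense of \cite{BK,Pe}. The Serre relations involve zero modes only, apart from one cubic matrix relation of degree one in some orthosymplectic cases. The PBW theorem and independence of the decomposition follow.

An admissible decomposition exists unless the involution acts on the derived subalgebra as the identity or as the parity automorphism. Those pairs have rank zero, so there are no root currents. We do not consider exceptional Lie superalgebras.

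In quasi-split type A, the main theorem of \cite{Lu} concerns the special subalgebra $\SY\subset\Y$, and it needs a correction. Following \cite{Ts}, it imposes the quartic Serre relation only at odd nodes with two even neighbours. We show that the map of \cite[Theorem 5.1]{Lu} is not injective for the parity sequence $(1,-1,1,-1,1)$ or for longer alternating sequences (Proposition~\ref{prop:counter}). Theorem~\ref{thm:qs} presents $\SY$ for every symmetric parity sequence. It has a quartic relation at each interior odd node, with a lower order term at the two central nodes.

The general plan, Gauss decomposition followed by a comparison of associated graded algebras, is that of Brundan and Kleshchev \cite{BK}. We normalize the generating matrix to have constant term $1$, as in \cite{LZ,Lu,Re2}. Earlier proofs use rank reduction and computations in low rank \cite{JLM,FT,Lu,Re1}; see also \cite{HT}. We instead apply Gauss decomposition to the reflection equation itself, in one tensor factor at a time. This gives the Cartan relations in all types at once, together with an element that raises the modes of the root currents. The other relations then follow from their zero mode cases. The use of such an element goes back to Levendorskii \cite{Le}; see \cite{HL} and \cite[\S2.4]{Lu} for twisted Yangians. Our reduction of the Serre relations rests on the link between invariant bilinear forms and the second homology of current algebras \cite{Zu,NW}.

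Section~\ref{sec:Dr} defines $\Yi$ and bounds its size. Section~\ref{sec:R} treats the R-matrix presentation, and Section~\ref{sec:G} its Gauss decomposition. The main results are proved in Section~\ref{sec:main}, using relations that are verified in Section~\ref{sec:rel}.

\section{Twisted super Yangians in Drinfeld presentation}\label{sec:Dr}

\subsection{Supersymmetric pairs}
Let $V$ be a finite-dimensional complex superspace. Tensor products and brackets follow the sign rule. A \emph{matrix} over a superalgebra $\mathcal A$ is an even element of $\mathcal A\otimes\End V$. It \emph{takes values in} $\mathfrak v\subset\End V$ if it lies in $\mathcal A\otimes\mathfrak v$. Subscripts $1,2$ on matrices and on the supertrace $\str$ refer to the factors of $V\otimes V$. We write $M^{(r)}$ for the coefficient of $u^{-r-1}$ in a series $M(u)$, so modes start at $r=0$.

When $V$ carries a nondegenerate even supersymmetric form, $x^t$ is the adjoint of $x$ and $\osp(V)=\{x:x^t=-x\}$. The letter $G$ denotes an even operator with $G^2=1$. We consider the following Lie superalgebras $\g$ with an involution $\theta$.
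\begin{itemize}
\item Type AIII: $\g=\gl(V)$ and $\theta x=GxG$.
\item Type AI/II: $\g=\gl(V)$ and $\theta x=-x^t$.
\item Type BCD: $\g=\osp(V)\oplus\C1$ and $\theta x=GxG$, where $G^t=\pm G$.
\end{itemize}
The two signs in type BCD give the pairs $(\osp,\osp\oplus\osp)$ and $(\osp,\gl)$. The summand $\C1$ is present because we use the extended orthosymplectic Yangian. Let $\g_{(r)}$ be the $(-1)^r$-eigenspace of $\theta$, and put $\mathfrak k=\g_{(0)}$ and $\g[z]^\theta=\bigoplus_{r\ge0}\g_{(r)}z^r$.

Consider a decomposition $V=V^1\oplus\dots\oplus V^n$ into $n\ge2$ nonzero subsuperspaces, with projections $\pi^a$. Set
\[
a'=n+1-a,\qquad \sigma_a=\sdim V^a,\qquad \rho_a=\sigma_1+\dots+\sigma_a,\qquad \chi=\sum_a\big(a-\tfrac{n+1}2\big)\pi^a .
\]

\begin{dfn}
The decomposition is \emph{admissible} if $\chi\in\g$ and $\theta\chi=-\chi$. In type BCD with $n$ even we also require $\dim V^{n/2}\ne1|0$.
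\end{dfn}

Thus $GV^a=V^{a'}$ in types AIII and BCD. The form pairs $V^a$ with $V^a$ in type AI/II, and with $V^{a'}$ in type BCD. If the last requirement fails and $n\geq4$, one merges the two central blocks. This adds only an abelian summand $\mathfrak{so}_2$ to the middle block.

\begin{eg}
The finest decompositions are as follows, with the parities of the blocks in any order. In type AIII, pair off eigenvectors $v_+,v_-$ of $G$ with equal parity and opposite eigenvalues, and let $V^a,V^{a'}$ be spanned by $v_+\pm v_-$. The unpaired eigenvectors span the middle block. In type AI/II, take mutually orthogonal blocks of dimension $1|0$ or $0|2$. In type BCD, the blocks other than the middle one have dimension $1|0$ or $0|2$ if $G^t=G$, and $2|0$ or $0|1$ if $G^t=-G$.
\end{eg}

Fix an admissible decomposition. A matrix $M$ has \emph{height} $k$ if $[\chi,M]=kM$. We write $M^{[k]}$, $M^>$, $M^<$ for the parts of $M$ of height $k$, of positive height and of negative height, and we put $M^a=M\pi^a$. Let
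\[
\mathfrak l=\g^{[0]},\qquad \mathfrak l_{(r)}=\mathfrak l\cap\g_{(r)},\qquad \n_k=\g^{[k]}\ (k\ge1),\qquad \n=\textstyle\bigoplus_{k\ge1}\n_k .
\]
Since $\theta$ reverses heights, $\dim\g_{(r)}=\dim\mathfrak l_{(r)}+\dim\n$.

Let $P$ be the super flip of $V\otimes V$. We use the following data.
\[
\begin{array}{c|cccccc}
 & Q & P' & Q' & \kappa & c & \nu\\ \hline
\text{AIII} & 0 & G_2PG_2 & 0 & 0 & 0 & 1\\
\text{AI/II} & 0 & 0 & P^{t_2} & 0 & 0 & 1\\
\text{BCD} & P^{t_2} & G_2PG_2 & G_2QG_2 & \frac12\sdim V-1 & -\frac14\str G & 2
\end{array}
\]
In type AI/II the symbol $cG$ means $0$. In every type $cG$ has only even heights, since $c=0$ for even $n$. The operator $\mathsf Q=P^{t_2}$ has rank one, and
\begin{equation}\label{Qid}
P\mathsf Q=\mathsf QP=\mathsf Q,\qquad x_2\mathsf Q=x_1^t\mathsf Q,\qquad \mathsf Qx_2=\mathsf Qx_1^t,\qquad \mathsf Qx_1\mathsf Q=(\str x)\mathsf Q .
\end{equation}
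Put $x^\dagger=x^t$ in type AI/II and $x^\dagger=Gx^tG$ in type BCD. Then $x_2Q'=x_1^\dagger Q'$, $Q'x_2=Q'x_1^\dagger$ and $PQ'=Q'P$. Define
\[
R(u)=1-\frac Pu+\frac Q{u-\kappa},\qquad R'(u)=1-\frac{P'}u+\frac{Q'}{u-\kappa}.
\]
Then $R$ commutes with $\chi_1+\chi_2$ and $R'$ commutes with $\chi_1-\chi_2$. Let $R^a(u)$ and $R'^a(u)$ be their compressions to $V^a\otimes V^a$, with $\kappa$ replaced by $\kappa-\rho_{a-1}$.

The tensors $\Omega=P-Q$ and $\Omega'=P'-Q'=(1\otimes\theta)\Omega$ are symmetric elements of $\g\otimes\g$, and $\Omega+\Omega'\in\mathfrak k\otimes\mathfrak k$. We have $\str_1(x_1\Omega)=x$ if $\g=\gl(V)$, and $\str_1(x_1\Omega)=x-x^t$ in type BCD. Let $p$ and $q$ be the parts of $\Omega$ and $\Omega'$ of height $1$ in the first factor. In the second factor, $p$ has height $-1$ and $q$ has height $1$.

\subsection{Drinfeld presentation}
Let $\I=\{1,\dots,n-1\}$ if $\g=\gl(V)$, and $\I=\{a:1\le a\le n/2\}$ in type BCD. An element $x\in\n_1$ is determined by its blocks $x^a$ with $a\in\I$. Let $\J=\{1,\dots,n\}$ in type AI/II, and $\J=\{a:1\le a\le a'\}$ otherwise. We call $a\le b$ in $\I$ \emph{linked} if $b=a+1$, or if the type is BCD and $a=b=(n-1)/2$.

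The shifts $\gamma_1,\dots,\gamma_{n-1}$ are zero in type AIII. In the other types they are determined by
\[
\gamma_a=\tfrac12(\rho_a-\kappa)\quad\text{if }a+1\in\J,\qquad\qquad \gamma_{n-a}=-\gamma_a\quad\text{in type BCD}.
\]
Put $C=\sum_a(\gamma_1+\dots+\gamma_{a-1})\pi^a$. Let $\hat\chi=\chi/2$ in type AI/II, and $\hat\chi=\nu^{-1}\sum_{a<a'}\chi\pi^a$ otherwise. In all types,
\begin{equation}\label{hatchi}
\str_1\big(\hat\chi_1(\Omega-\Omega')\big)=\chi .
\end{equation}

Given matrices $A$, $B(u)=\sum_{r\ge0}B^{(r)}u^{-r-1}$ and $D(u)=1+\sum_{r\ge0}D^{(r)}u^{-r-1}$, set
\begin{gather*}
B(u,v)=\frac{B(v)-B(u)}{u-v}=\sum_{r,s\ge0}B^{(r+s)}u^{-r-1}v^{-s-1},\\
\mathcal F(u,v)=\sum_{a<n}B(u,v+\gamma_a)\pi^a,\qquad \mathcal E(u,v)=-\sum_{a<n}\pi^a\,\theta B(u,-v-\gamma_a).
\end{gather*}
For $a\le b$ in $\I$, put $p^b=p\pi_1^b$, $q^{ba}=q\pi_1^b\pi_2^a$, and
\begin{gather*}
H^{ba}(v)=D_2(v-\gamma_a)\,q^{ba}\,D_2(v-\gamma_a)^{-1},\\
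\Gamma^{ba}(u,v)=[B_1^b(u),B_2^a(v)]+(u-v)B_2^a(u,v)\,p^b\,B_2^a(u,v)+\frac{H^{ba}(v)-H^{ba}(-u)}{u+v}.
\end{gather*}
Finally, define an element $\xi$ and matrices $\widehat A^{[k]}$, $k\ge1$, by
\begin{equation}\label{xi}
\begin{gathered}
\xi=\str\Big(\hat\chi\big(D^{(1)}-\tfrac12D^{(0)}D^{(0)}\big)\Big),\\
k\widehat A^{[k]}=\big([\xi,A]-[C,A]+[\chi,A^>]A+A[\chi,A^<]\big)^{[k]} .
\end{gathered}
\end{equation}
As in \cite{Lu}, the symbol $\simeq$ means equality of the coefficients of $u^{-r-1}v^{-s-1}$ for all $r,s\ge0$. For series in $v$ alone it means equality of the coefficients of negative powers.

\begin{dfn}\label{def:Dr}
The superalgebra $\Yi$ is generated by the coordinates of matrices $B^{(r)}$, $D^{(r)}$ ($r\ge0$) and $A-cG$, which take values in $\n_1$, $\bigoplus_a\End V^a$ and $\mathfrak k$, respectively. It has the Cartan relations
\begin{gather}
R^1(u-v)D_1^1(u)R'^1(u+v)D^1_2(v)=D^1_2(v)R'^1(u+v)D^1_1(u)R^1(u-v),\label{D1}\\
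[D_1^1(u),D_2^a(v)]=0\qquad(1\ne a\in\J),\label{D2}\\
\begin{cases}
D(u)GD(-u)G=1-c^2u^{-2}&\text{in types AIII and BCD},\\
D^1(-u)^t=D^1(u)+\frac1{2u}\big(D^1(u)-D^1(-u)\big)&\text{in type AI/II},
\end{cases}\label{D3}
\end{gather}
the current relations, for $a\le b$ in $\I$,
\begin{gather}
[B_1(u),D_2(v)]=[p,\mathcal F_2(u,v)]\,D_2(v)+D_2(v)\,[q,\mathcal E_2(u,v)],\label{BD}\\
\Gamma^{ba}(u,v)=0\qquad\text{if $a,b$ are not linked},\label{BB1}\\
(u-v+\gamma_a-\gamma_{a+1})\,\Gamma^{ba}(u,v)\simeq-p^bB_2^{a+1}(u)B_2^a(v)\qquad\text{if $a,b$ are linked},\label{BB2}
\end{gather}
and the Serre relations
\begin{gather}
A^{[0]}=D^{(0)},\qquad A^{[1]}=B^{(0)},\qquad [A_1,A_2]=[\Omega+\Omega',A_2],\label{S0}\\
[B_1^{(0)},\widehat A_2^{[2]}]=[p,\widehat A_2^{[3]}]+[q,\widehat A_2^{[1]}]\qquad\text{only in type BCD with $n$ odd}.\label{S1}
\end{gather}
\end{dfn}

\begin{rem}
Relation \eqref{S0} says that the zero modes obey the relations of $\mathfrak k$. By \eqref{alpha} below, $A$ can be expressed through $B^{(0)}$ and $D^{(0)}$. So \eqref{S0} amounts to finitely many Serre relations among zero modes.

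The reflection equation is imposed on the first block only. If $\dim V^1=1$, as in the finest decompositions of type AIII, then \eqref{D1} says that the coefficients of $D^1(u)$ commute. For example, in type AIII with $V=\C^{2|0}$, write $B=bE_{21}$, $D=\operatorname{diag}(d_1,d_2)$ and $h=d_2d_1^{-1}$. Then \eqref{BB1} reads
\[
[b(u),b(v)]=-\frac{(b(u)-b(v))^2}{u-v}+\frac{h(-u)-h(v)}{u+v},
\]
in agreement with \cite[\S6.2]{Lu}.
\end{rem}

\subsection{On Serre relations}
An \emph{invariant form of height $k$} is a linear map $\beta$ from $\bigoplus_{i+j=k}\n_i\otimes\n_j$ to a superspace such that $\beta([x,y],w)=\beta(x,[y,w])$.

\begin{lem}\label{lem:forms}
The Lie superalgebra $\n$ is generated by $\n_1$. Every invariant form of height $k\ge3$ is zero, except possibly when the type is BCD, $n$ is odd and $k=3$.
\end{lem}

\begin{proof}
For $\gl(V)$ the first assertion is clear, and we use matrix units as a basis of $\n$. In type BCD choose a homogeneous basis $v_i$ of $V$ with $\chi v_i=\eta_iv_i$, and an involution $i\mapsto-i$ of the indices with at most one fixed point $0$, such that $v_i$ pairs only with $v_{-i}$. Let $\rv{i,j}\in\osp(V)$ correspond to $v_i\wedge v_j$. It has height $\eta_i+\eta_j$, and it is zero only if $i=j$ and $v_i$ is even. Two such elements commute unless an index of one is the negative of an index of the other. If $\rv{i,m}$ and $\rv{-m,j}$ are nonzero and lie in $\n$, their bracket is a nonzero multiple of $\rv{i,j}$. Now let $\rv{i,j}$ have height at least $2$, with $\eta_i\ge\eta_j$. By admissibility there is $m$ with $0\ne\rv{-m,j}\in\n_1$, and then $0\ne\rv{i,m}\in\n$. This proves the first assertion.

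The expression $\beta([x,y],w)$ is super skew-symmetric in $x,y,w$, so it vanishes if two of them commute. Suppose $\beta\ne0$. By invariance and the first assertion, $\beta([x,y],w)\ne0$ for some basis vectors $x,y\in\n_1$ and $w\in\n_{k-2}$. For $\gl(V)$ this is impossible, since among any three strictly lower triangular matrix units two commute.

In type BCD write $x=\rv{i,m}$ and $y=\rv{-m,j}$. Then $w$ has an index in $\{-i,-m\}$ and an index in $\{m,-j\}$. Since heights are positive, after possibly exchanging $x$ and $y$ we are in one of three cases:
\begin{enumerate}
\item $m=0$ and $w=\rv{l,0}$, with $\eta_i=\eta_j=1$;
\item $i=j$ and $w=\rv{l,-i}$, with $\eta_i=1$;
\item $w=\rv{-i,m}$, with $\eta_i=\frac{3-k}2$, $\eta_m=\frac{k-1}2$ and $\eta_j=\frac{k+1}2$.
\end{enumerate}
If $k=3$, then $\chi$ has an integer eigenvalue, so $n$ is odd.

Let $k\ge4$. We get a contradiction by writing $w$, up to a scalar, as a bracket of two elements of $\n$, one of which commutes with $\rv{i,j}$. In cases (1) and (2) choose $e$ with $\eta_e=\eta_l-1$. In case (1) use $[\rv{l,-e},\rv{e,0}]$, whose second factor commutes with $\rv{i,j}$. In case (2) use $[\rv{l,-e},\rv{e,-i}]$, whose first factor does, because $\eta_e\geq2$. In case (3) choose $e$ with $0\ne\rv{-i,-e}\in\n_1$ and use $[\rv{-i,-e},\rv{e,m}]$. Here $\eta_e=\frac{k-5}2$, so the second factor commutes with $\rv{i,j}$.
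\end{proof}

\begin{prop}\label{prop:lie}
Let $\fN$ be a Lie superalgebra with an even derivation $\partial$, and let $x\mapsto x(0)$ be a homomorphism $\n\to\fN$. Put $x(r)=(\partial/k)^rx(0)$ for $x\in\n_k$. Assume that
\[
[x(r+1),y(s)]=[x(r),y(s+1)]\qquad(x,y\in\n_1,\ r,s\ge0).
\]
In type BCD with $n$ odd, assume also that $[x(0),y(1)]=[x,y](1)$ for $x\in\n_1$, $y\in\n_2$. Then $[x(r),y(s)]=[x,y](r+s)$ for all $x,y\in\n$.
\end{prop}

\begin{proof}
Let $x\in\n_i$ and $y\in\n_j$. We use induction on $k=i+j$. Put
\[
\beta_{r,s}(x,y)=[x(r+1),y(s)]-[x(r),y(s+1)].
\]
It suffices to show that all $\beta_{r,s}$ vanish in height $k$. Indeed,
\begin{equation}\label{leib}
\partial[x(r),y(s)]=i\,[x(r+1),y(s)]+j\,[x(r),y(s+1)],
\end{equation}
so their vanishing gives $[x(r),y(s)]=(\partial/k)^{r+s}[x(0),y(0)]=[x,y](r+s)$.

For $k=2$ the vanishing is assumed. Let $k\ge3$, and let $x,y,w$ have total height $k$. By the Jacobi identity and induction,
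\[
\big[[x,y](r+s),w(t)\big]=\big[x(r),[y,w](s+t)\big]-(-1)^{|x||y|}\big[y(s),[x,w](r+t)\big].
\]
Subtracting the case $(r,s,t+1)$ from the case $(r+1,s,t)$ gives
\[
\beta_{r+s,t}([x,y],w)=\beta_{r,s+t}(x,[y,w]).
\]
In height $k\geq3$, one argument of $\beta_{r,s}$ always lies in $[\n,\n]$. Taking $r=0$, and then $t=0$, we see that $\beta_{r,s}=\beta_{r+s}$ depends only on $r+s$ and is an invariant form. By Lemma~\ref{lem:forms} it vanishes outside the exceptional case. In that case $k=3$, and the extra assumption together with \eqref{leib} gives $\beta_0(\n_1,\n_2)=0$. Hence $\beta_0=0$ by invariance, and $\partial\beta_m=3\beta_{m+1}$ completes the proof.
\end{proof}

\subsection{A PBW spanning set}
We need two elementary facts, both here and in Section~\ref{sec:R}.

\begin{lem}\label{lem:elem}
\leavevmode
\begin{enumerate}
\item Let $S$ be a matrix. In type BCD, $[S_1,Q]=0$ implies that $S$ is scalar. In types AI/II and BCD, if $S$ has height zero and $[S_1,\pi_1^bQ'\pi_1^a]=0$, then $S$ acts on $V^a$ and $V^b$ by the same scalar.
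\item Let $X(u)$ and $K(u)$ be series with constant term $1$ that solve
\begin{equation}\label{RE}
R(u-v)X_1(u)R'(u+v)X_2(v)=X_2(v)R'(u+v)X_1(u)R(u-v).
\end{equation}
Suppose that $K$ has complex entries and that $X^{(r)}$ has entries of degree at most $r$ in a filtered superalgebra. Let $\bar X^{(r)}$ be the symbol of $X^{(r)}-K^{(r)}$ in degree $r$, and put $\bar X(u)=\sum_r\bar X^{(r)}u^{-r-1}$. Then the entries of the $\bar X^{(r)}$ span a Lie superalgebra, and
\[
[\Omega,\bar X_1(u)+\bar X_2(u)]=0,\qquad[\Omega',\bar X_1(u)-\bar X_2(-u)]=0 .
\]
The same holds for \eqref{D1}, with $K=1$ and with $\Omega,\Omega'$ compressed to $V^1\otimes V^1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Each operator in question has the form $\omega\omega^*$, where the vector $\omega$ and the covector $\omega^*$ are nondegenerate tensors on the relevant spaces. Commutation forces $S_1\omega=\lambda\omega$ and $\omega^*S_1=\lambda\omega^*$ with the same $\lambda$.

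(2) Give $u$ and $v$ degree $1$. Take the part of \eqref{RE} of degree $-2$ and subtract the same identity for $K$. The result is
\[
[\bar X_1(u),\bar X_2(v)]=\frac{[\Omega,\bar X_1(u)+\bar X_2(v)]}{u-v}+\frac{[\Omega',\bar X_2(v)-\bar X_1(u)]}{u+v}.
\]
This proves the first claim. For the two identities, clear denominators and put $v=\pm u$. The argument applies to \eqref{D1} because $R^1$ and $R'^1$ commute.
\end{proof}

Filter $\Yi$ by giving $B^{(r)}$ and $D^{(r)}$ degree $r$, and $A$ degree $0$. Bars denote symbols, except that we put $\bar D^{(0)}=(A-cG)^{[0]}$. Let $\fL=\bigoplus_m\fL_m$ be the Lie subsuperalgebra of $\gr\Yi$ generated by the entries of $A-cG$, $\bar B^{(r)}$ and $\bar D^{(r)}$. Ordered monomials in a basis of $\fL$ span $\gr\Yi$.

\begin{prop}\label{prop:span}
We have $\dim\fL_m\le\dim\g_{(m)}$ for all $m\ge0$.
\end{prop}

\begin{proof}
The top degree parts of \eqref{BD}--\eqref{BB2} give, for $a\le b$ in $\I$,
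\begin{gather}
[\bar B_1^{(r)},\bar D_2^{(s)}]=[p,\bar B_2^{(r+s)}]+(-1)^s[q,\theta\bar B_2^{(r+s)}],\label{gBD}\\
\big([\bar B_1^{(r+1)},\bar B_2^{(s)}]-[\bar B_1^{(r)},\bar B_2^{(s+1)}]\big)\pi_1^b\pi_2^a=2(-1)^r[\bar D_2^{(r+s+1)},q^{ba}].\label{gBB}
\end{gather}

\emph{Step 1: $\bar D^{(m)}$ takes values in $\mathfrak l_{(m)}$.} This is clear for $m=0$. Let $m\ge1$ and write $\bar D=\bar D^{(m)}$. In types AIII and BCD, \eqref{D3} gives $G\bar DG=(-1)^m\bar D$, which settles type AIII.

In the other types put $S=\bar D+(-1)^m\bar D^\dagger$. In type AI/II we must show that $S=0$, and $S^1=0$ by \eqref{D3}. In type BCD we have $S=\bar D+\bar D^t=S^t$, and we must show that $S$ is scalar. Here $S^1$ is scalar by both parts of Lemma~\ref{lem:elem}, applied to \eqref{D1}. In either type it remains to show that $S$ acts by the same scalar on $V^a$ and $V^{a+1}$ whenever $a+1\in\J$.

For such $a$ we have $q^{aa}=-\pi_1^{a+1}Q'\pi_1^a$. Take $b=a$ and $r+s+1=m$ in \eqref{gBB}. The left side is unchanged if we exchange the two tensor factors and also exchange $r$ and $s$. Therefore $[\bar D_1+(-1)^m\bar D_2,q^{aa}]=0$, that is, $[S_1,q^{aa}]=0$. Now apply Lemma~\ref{lem:elem}(1).

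\emph{Step 2: the span $\fD$ of the entries of all $\bar D^{(m)}$ is a Lie superalgebra.} Let $\fH$ be spanned by the entries of all $[\bar B_1^{(r+1)},\bar B_2^{(s)}]-[\bar B_1^{(r)},\bar B_2^{(s+1)}]$. By the symmetry just used, the blocks with $a\le b$ in $\I$ already span it, so $\fH\subset\fD$. By \eqref{gBD}, an entry of $\bar D^{(s)}$ sends entries of $\bar B^{(r)}$ to entries of $\bar B^{(r+s)}$ by a linear rule independent of $r$. Hence $[\fD,\fH]\subset\fH$.

For $a+1\in\J$, take $b=n-a$ in type AIII and $b=a$ otherwise. The second tensor components of $q^{ba}$ then span $\Hom(V^a,V^{a+1})$. So $\fH$ contains the entries of $[\bar D^{(m)},x]$ for all $x\in\Hom(V^a,V^{a+1})$ and $m\ge1$. The blocks in $\J$ determine $\bar D^{(m)}$, and induction on $a$ gives
\[
\fD=\fH+\fD^1+\fD_0 .
\]
Here $\fD^1$ is spanned by the entries of the first block and $\fD_0$ is the part of degree zero. The subspace $\fD^1+\fD_0$ is closed under brackets by Lemma~\ref{lem:elem}(2), \eqref{D2} and \eqref{S0}. This proves the claim.

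\emph{Step 3: the root currents.} Let $\fL^{\le k}$ be the span of $\fD$ and of the iterated brackets of at most $k$ entries of the $\bar B^{(r)}$. By Step 2 and \eqref{gBD}, this is a filtration compatible with brackets. Put $\fN=\bigoplus_{k\ge1}\fL^{\le k}/\fL^{\le k-1}$.

For $x\in\g$ let $\alpha(x)=-\nu^{-1}\str(x(A-cG))$. Then $\alpha(\theta x)=\alpha(x)$, and \eqref{S0} gives
\begin{equation}\label{alpha}
[\alpha(x),\alpha(y)]=\alpha([x,y])+\alpha([\theta x,y])\qquad(x,y\in\n).
\end{equation}
The space $\alpha(\n_1)$ is spanned by the entries of $B^{(0)}$. Since $\n_1$ generates $\n$, induction gives $\alpha(\n_k)\subset\fL^{\le k}$. So the filtration exhausts $\fL$, and $\alpha$ induces a homomorphism $\n\to\fN$.

By Step 1, the symbol of $\xi$ is $\bar\xi=\frac1{2\nu}\str(\chi\bar D^{(1)})$. Apply $\str_2(\chi_2\,\cdot\,)$ to \eqref{gBD} with $s=1$. Each of the two terms on the right gives $-\nu\bar B^{(r+1)}$. Hence $\partial=\ad\bar\xi$ satisfies $\partial\bar B^{(r)}=\bar B^{(r+1)}$, and it induces a derivation of $\fN$.

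The first assumption of Proposition~\ref{prop:lie} holds because $\fH\subset\fD$. The symbol of $\widehat A^{[k]}$ in degree one is $\partial A^{[k]}/k$. So when \eqref{S1} is imposed, it combines with \eqref{S0} to give
\[
[B_1^{(0)},\tfrac12\partial A_2^{[2]}]\equiv\tfrac13\partial[p,A_2^{[3]}]\equiv\tfrac13\partial[B_1^{(0)},A_2^{[2]}]\pmod{\fL^{\le2}},
\]
which is the second assumption. Since $\fN$ is generated by the $x(r)$ with $x\in\n_1$, it is a quotient of $\n[z]$. With Step 1 we obtain $\dim\fL_m\le\dim\mathfrak l_{(m)}+\dim\n=\dim\g_{(m)}$.
\end{proof}

\section{Twisted super Yangians in R-matrix presentation}\label{sec:R}

\subsection{Yangians}
Let $\mathrm Y$ be generated by the entries of $T(u)=1+\sum_{r\ge0}T^{(r)}u^{-r-1}$, subject to
\[
R(u-v)T_1(u)T_2(v)=T_2(v)T_1(u)R(u-v).
\]
This is the super Yangian of $\gl(V)$, or the extended super Yangian of $\osp(V)$. Filter it by $\deg T^{(r)}=r$. We use its PBW theorem; see \cite{Go,Ts} for $\gl(V)$ and \cite{AACFR,AMR,FT} for $\osp(V)$. It states that the symbols $\bar T^{(r)}$ take values in $\g$, and that their coordinates form a basis of a copy of $\g[z]$ with $\gr\mathrm Y=\mathrm U(\g[z])$. For $x$ in $\gl(V)$, respectively $\osp(V)$, the element $xz^r$ corresponds to $-\nu^{-1}\str(x\bar T^{(r)})$.

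\subsection{Twisted super Yangians}

\begin{dfn}
The \emph{twisted super Yangian} $\Y$ is generated by the entries of $X(u)=1+\sum_{r\ge0}X^{(r)}u^{-r-1}$, subject to the reflection equation \eqref{RE} and to
\begin{equation}\label{unit}
\begin{cases}
X(u)GX(-u)G=1-c^2u^{-2}&\text{in types AIII and BCD},\\
X(-u)^t=X(u)+\frac1{2u}\big(X(u)-X(-u)\big)&\text{in type AI/II}.
\end{cases}
\end{equation}
\end{dfn}

This algebra does not depend on the decomposition of $V$. In type AIII, $X(u)G$ is the generating matrix of \cite{Lu1}, and the algebra $\Y^{\s}$ of \cite{Lu} is the case of an antidiagonal $G$. In type AI/II it is the algebra of \cite{Ol,BR}. In type BCD it is a super version of the extended reflection algebra of \cite{GR}, with unitarity imposed.

\subsection{Basic properties}
The following solution is known \cite{AACDFR,GR}. We check it in our normalization.

\begin{lem}\label{lem:K}
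The matrix $K(u)=1+cGu^{-1}$ satisfies \eqref{RE} and \eqref{unit}.
\end{lem}

\begin{proof}
Relation \eqref{unit} is clear. In type AI/II, \eqref{RE} follows from $PQ'=Q'P$. In the other types, \eqref{RE} says that
\[
R(u-v)\,(G_1+c/u)\,R(u+v)\,(G_2+c/v)
\]
is unchanged when its factors are reversed. For the terms without $Q$, the difference of the two products is $\frac c{uv}P(G_2-G_1)+\frac c{uv}P(G_1-G_2)=0$. By \eqref{Qid}, the other terms are combinations of $Q$, $G_1QG_1$, $QG_1$ and $G_1Q$, and reversal exchanges the last two. If $G^t=-G$, then $\str G=c=0$ and these two do not occur. If $G^t=G$, the difference of their coefficients, multiplied by $uv(u-v-\kappa)(u+v-\kappa)$, is
\[
c(u+v-1)(u+v-\kappa)-c(u-v-1)(u-v-\kappa)+uv\str G+cv\sdim V .
\]
This equals $(4c+\str G)uv+cv(\sdim V-2-2\kappa)=0$.
\end{proof}

Filter $\Y$ by $\deg X^{(r)}=r$, and let $\bar X^{(r)}$ be the symbol of $X^{(r)}-K^{(r)}$.

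\begin{prop}\label{prop:pbwR}
The matrix $\bar X^{(r)}$ takes values in $\g_{(r)}$. The coordinates of these matrices form a basis of a copy of $\g[z]^\theta$, and $\gr\Y=\mathrm U(\g[z]^\theta)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:elem}(2), the entries of the $\bar X^{(r)}$ span a Lie superalgebra, and it generates $\gr\Y$. In type BCD the same lemma gives $[Q,(\bar X(u)+\bar X(u)^t)_1]=0$, so $\bar X(u)$ takes values in $\g$ by Lemma~\ref{lem:elem}(1). In all types, \eqref{unit} now gives $\theta\bar X^{(r)}=(-1)^r\bar X^{(r)}$.

Put $T^\theta(u)=T(-u)^t$ in type AI/II, and $T^\theta(u)=GT(-u)^{-1}G$ otherwise. By transposing or inverting the RTT relation, $T^\theta$ satisfies that relation too, and
\[
T_1^\theta(u)R'(u+v)T_2(v)=T_2(v)R'(u+v)T_1^\theta(u).
\]
By Lemma~\ref{lem:K} and the usual computation \cite{Sk,Ol}, the matrix $T(u)K(u)T^\theta(u)$ satisfies \eqref{RE}. It also satisfies \eqref{unit}. This is immediate in types AIII and BCD. In type AI/II it follows on putting $v=-u$ in the RTT relation and multiplying by $Q'$ on the right.

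We obtain a filtered homomorphism $\Y\to\mathrm Y$ that sends $\bar X^{(r)}$ to $\bar T^{(r)}+(-1)^r\theta\bar T^{(r)}$. The coordinates of the $\bar X^{(r)}$ therefore go to a basis of $\g[z]^\theta\subset\g[z]$. The PBW theorem for $\mathrm Y$ finishes the proof.
\end{proof}

\section{Gauss decomposition}\label{sec:G}

A series with constant term $1$ has a unique block Gauss decomposition. Write
\[
X(u)=F(u)D(u)E(u),
\]
where $D$ has height zero, $F-1$ has positive heights and $E-1$ has negative heights. Put $A=X^{(0)}$ and define $\xi\in\Y$ by \eqref{xi}. By Proposition~\ref{prop:pbwR}, $A-cG$ takes values in $\mathfrak k$.

In this section we expand in $u^{-1}$, with Laurent series in $v^{-1}$ as coefficients. The coefficient of $u^{-1}$ in \eqref{RE} is
\begin{equation}\label{adj}
[A_1,X_2(v)]=[\Omega+\Omega',X_2(v)].
\end{equation}
For a series $Z=1+O(u^{-1})$ on $V\otimes V$, we write $Z=Z_FZ_DZ_E$ for its Gauss decomposition \emph{with respect to the first tensor factor}.

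\subsection{The diagonal factor}

\begin{prop}\label{prop:diag}
There are series $L$ and $U$ with $LX_2(v)=X_2(v)U$, such that
\begin{align*}
L&=R_D(u-v)D_1(u)R_D'(u+v)+(\text{terms of positive height in the second factor}),\\
U&=R'_D(u+v)D_1(u)R_D(u-v)+(\text{terms of negative height in the second factor}).
\end{align*}
Moreover,
\begin{equation}\label{DRE}
R_D(u-v)D_1(u)R'_D(u+v)D_2(v)=D_2(v)R'_D(u+v)D_1(u)R_D(u-v).
\end{equation}
\end{prop}

\begin{proof}
Put $L=(RX_1R')_D$ and $U=(R'X_1R)_D$, with the arguments of \eqref{RE}. The matrix $X_2$ is block diagonal in the first factor, so conjugation by it preserves Gauss decompositions. Thus \eqref{RE} gives $LX_2=X_2U$. Decomposing $R$ and $R'$, we find
\[
L=R_D\,(R_EX_1R'_F)_D\,R'_D,\qquad U=R'_D\,(R'_EX_1R_F)_D\,R_D .
\]
The Gauss factors of $R$ commute with $\chi_1+\chi_2$, and those of $R'$ commute with $\chi_1-\chi_2$. So in the second factor, $R_D$ and $R'_D$ have height zero, while $R_E-1$ and $R'_F-1$ have positive heights. On matrices of nonnegative heights in the second factor, taking the part of height zero is a homomorphism, and it respects Gauss decomposition in the first factor. It sends $R_EX_1R'_F$ to $X_1$. This proves the formula for $L$. The formula for $U$ follows in the same way, since $R'_E-1$ and $R_F-1$ have negative heights in the second factor.

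Finally, $F_2^{-1}LF_2D_2=D_2E_2UE_2^{-1}$. The part of this identity of height zero in the second factor is \eqref{DRE}.
\end{proof}

\begin{lem}\label{lem:RD}
Let $a\in\J$ and $Q^a=\pi_1^aQ\pi_1^a$. On $V^a\otimes V^b$ we have
\[
R_D(u)=\begin{cases}
1-u^{-2}&\text{if }b<a,\\
R^a(u)&\text{if }b=a,\\
1+Q^a/(u-\kappa+\rho_{a-1})&\text{if $b=a'>a$ in type BCD},\\
1&\text{otherwise}.
\end{cases}
\]
In types AIII and BCD, $R'_D=G_2R_DG_2$. In type AI/II, $R'_D$ equals $R'^a$ if $b=a$ and $1$ otherwise.
\end{lem}

\begin{proof}
Compress $R$ to $(V^1\oplus\dots\oplus V^a)\otimes V$. On $V^a\otimes V$, the operator $R_D$ is the Schur complement of the first $a-1$ blocks. The compression splits into summands. Those meeting $V^a\otimes V$ are $V^a\otimes V^b\oplus V^b\otimes V^a$ for $b<a$, which gives $1-u^{-2}$, and $V^a\otimes V^b$ for $b\ge a$.

The one exception is in type BCD, where $V^a\otimes V^{a'}$ must be enlarged to $\bigoplus_{e\le a}V^e\otimes V^{e'}$. There $P$ contributes only to the last diagonal block, and only if $a=a'$. Since $Q\pi_1^eQ=\sigma_eQ$, the Schur complement of $1+Q/x$ is $1+Q^a/(x+\rho_{a-1})$. The same computation gives $R'_D$ in type AI/II. In the other types $R'=G_2RG_2$.
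\end{proof}

In all types $R'_D=R'^a$ on $V^a\otimes V^a$ for $a\in\J$. For distinct $a,b\in\J$, both $R_D$ and $R'_D$ are scalar on $V^a\otimes V^b$. So \eqref{DRE} yields the following.

\begin{cor}\label{cor:levi}
For $a\in\J$, the block $D^a(u)$ satisfies the reflection equation with the matrices $R^a$ and $R'^a$. For distinct $a,b\in\J$ we have $[D_1^a(u),D_2^b(v)]=0$.
\end{cor}

\subsection{A derivation that raises modes}

\begin{prop}\label{prop:shift}
There is an inner derivation $\partial$ of $\Y$, equal to $\ad\xi$ in types AI/II and BCD, such that
\begin{equation}\label{shift}
\partial X(v)=[v\chi+C,X(v)]-[\chi,A^>]X(v)-X(v)[\chi,A^<].
\end{equation}
\end{prop}

\begin{proof}
For $Z=1+O(u^{-1})$, let $\Lambda(Z)$ be the coefficient of $u^{-2}$ in $\str_1(\hat\chi_1\log Z)$. Proposition~\ref{prop:diag} gives
\begin{equation}\label{Lam}
\Lambda(L)X(v)=X(v)\Lambda(U).
\end{equation}
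Let $\Omega_0,\Omega_0'$ be the block diagonal parts of $\Omega,\Omega'$. Up to order $u^{-2}$, the products $RX_1R'$ and $R'X_1R$ depend on $v$ only through the term $-v(\Omega-\Omega')u^{-2}$. So to this order, $L$ and $U$ depend on $v$ only through $-v(\Omega_0-\Omega_0')u^{-2}$. Hence $M=\Lambda(L)^>$ and $M'=-\Lambda(U)^<$ do not depend on $v$.

The parts of height zero are $\Lambda(R_DD_1R'_D)$ and $\Lambda(R'_DD_1R_D)$. We compute them by the Campbell--Hausdorff formula. The commutator terms involve $\Omega_0$, $D_1^{(0)}$ and $\Omega_0'$, and they contribute nothing. For those containing $D_1^{(0)}$ this is cyclicity of $\str_1$. For the remaining one, $\hat\chi_1[\Omega_0,\Omega_0']=0$. Indeed, on a block $V^a\otimes V^b$ with $\hat\chi\pi^a\ne0$, either one of the two operators is zero, or they are, up to sign and conjugation by $G_2$, the commuting compressions of $P$ and $Q'$ to $V^a\otimes V^a$. By \eqref{hatchi}, both parts of height zero therefore equal
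\[
\xi-v\chi-C',\qquad\text{where } C'=-\Lambda(R_D(u))-\Lambda(R'_D(u)).
\]
Thus \eqref{Lam} reads
\[
[\xi,X(v)]=[v\chi+C',X(v)]-MX(v)-X(v)M'.
\]
The coefficient of $v^0$ gives $M+M'=[\chi,A]$. So $M=[\chi,A^>]$ and $M'=[\chi,A^<]$.

It remains to compare $C'$ with $C$. By Lemma~\ref{lem:RD}, $C'$ is scalar on each block, and $GC'G=C'$ in types AIII and BCD. In type AIII, \eqref{adj} gives $[\str(C'A),X(v)]=2[C',X(v)]$, so we take $\partial=\ad(\xi-\frac12\str(C'A))$.

In the other types let $t_a$ be the eigenvalue of $\hat\chi$ on $V^a$. Since $(Q^b)^2=\sigma_bQ^b$, and likewise for $Q'$, Lemma~\ref{lem:RD} shows that for $b\in\J$ the eigenvalue of $C'$ on $V^b$ is
\[
\Big(\sum_{a>b}t_a\sigma_a+\tfrac12t_b\sigma_b\Big)+t_b\big(\rho_{b-1}-\kappa+\tfrac12\sigma_b\big)=\sum_{a>b}t_a\sigma_a+t_b(\rho_b-\kappa).
\]
The two summands on the left come from $R_D$ and $R_D'$. If $b+1\in\J$, the eigenvalues on $V^{b+1}$ and $V^b$ differ by $(t_{b+1}-t_b)(\rho_b-\kappa)=\gamma_b$. Together with $GC'G=C'$ in type BCD, this shows that $C'-C$ is scalar.
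\end{proof}

\subsection{Gaussian generators}
If a derivation $\delta$ satisfies $\delta X=WX-XW'$, then the Leibniz rule gives
\begin{equation}\label{var}
F^{-1}(\delta F)+(\delta D)D^{-1}+D(\delta E)E^{-1}D^{-1}=F^{-1}WF-DEW'E^{-1}D^{-1}.
\end{equation}
The three terms on the left have positive, zero and negative heights. For $\delta=\partial$ we obtain $\partial D(v)=0$ and
\begin{equation}\label{dFE}
\begin{aligned}
\partial F(v)&=[v\chi+C,F(v)]-[\chi,A^>]F(v),\\
\partial E(v)&=[v\chi+C,E(v)]-E(v)[\chi,A^<].
\end{aligned}
\end{equation}
Define $B^{(r)}=\partial^rA^{[1]}$. These matrices take values in $\n_1$, and $A^{[-1]}=\theta B^{(0)}$. The parts of \eqref{dFE} of height $\pm1$ are
\[
(v+\gamma_a-\partial)F^{[1]}(v)\pi^a=B^{(0)}\pi^a,\qquad (v+\gamma_a+\partial)\pi^aE^{[-1]}(v)=\pi^a\theta B^{(0)} .
\]
Consequently
\begin{equation}\label{FB}
F^{[1]}(v)\pi^a=B^a(v+\gamma_a),\qquad \pi^aE^{[-1]}(v)=-\pi^a\,\theta B(-v-\gamma_a).
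\end{equation}

\section{Main results}\label{sec:main}

\subsection{Explicit isomorphism}

\begin{thm}\label{thm:main}
In each of the types AIII, AI/II and BCD, and for every admissible decomposition of $V$, the assignment
\[
D(u)\mapsto D(u),\qquad B^a(u)\mapsto\pi^{a+1}F(u-\gamma_a)\pi^a\quad(1\le a<n),\qquad A\mapsto X^{(0)}
\]
defines an isomorphism of filtered superalgebras $\Phi:\Yi\to\Y$.
\end{thm}

\begin{proof}
By \eqref{FB} and Proposition~\ref{prop:rel} below, $\Phi$ is a homomorphism. The matrices $D^{(r)}$ and $B^{(r)}$ over $\Y$ agree, up to terms of degree less than $r$, with the parts of $X^{(r)}$ of heights $0$ and $1$. So $\Phi$ is filtered, and $\gr\Phi$ maps $\fL$ into $\g[z]^\theta\subset\gr\Y$.

The image contains $\mathfrak l_{(r)}z^r$ and all $xz^r+\theta(x)(-z)^r$ with $x\in\n_1$. These generate $\g[z]^\theta$, because $\n_1$ generates $\n$. By Proposition~\ref{prop:span}, the map $\fL\to\g[z]^\theta$ is bijective. By Proposition~\ref{prop:pbwR}, so is the composite
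\[
\mathrm U(\fL)\twoheadrightarrow\gr\Yi\to\gr\Y=\mathrm U(\g[z]^\theta).
\]
Hence $\gr\Phi$ is bijective, and therefore $\Phi$ is.
\end{proof}

For $x\in\n_1$ put $b_r(x)=\str(\theta(x)B^{(r)})$. Choose a homogeneous basis of $\n$ consisting of brackets $y=[y^1,[y^2,\dots,y^k]\cdots]$ with $y^i\in\n_1$, and put
\[
b_{y,r}=[b_0(y^1),[b_0(y^2),\dots,b_r(y^k)]\cdots].
\]
Extend a homogeneous basis of $\mathfrak l_{(r)}$ to one of $\bigoplus_a\End V^a$. Let $d_{i,r}$ be the coordinates of $D^{(r)}$ along the basis vectors of $\mathfrak l_{(r)}$.

\begin{cor}
\leavevmode
\begin{enumerate}
\item The ordered monomials in the $b_{y,r}$ and $d_{i,r}$, with no odd element repeated, form a basis of $\Yi$.
\item Up to isomorphism, $\Yi$ does not depend on the admissible decomposition.
\item The relations of Corollary~\ref{cor:levi}, including the reflection equation for the middle block, follow from Definition~\ref{def:Dr}.
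\end{enumerate}
\end{cor}

\begin{proof}
By the proof of Proposition~\ref{prop:span}, the symbols of the elements in (1) span $\fL$, after we subtract constants in degree zero. They form a basis by counting dimensions, and $\gr\Yi=\mathrm U(\fL)$. Parts (2) and (3) are immediate from the theorem.
\end{proof}

\subsection{Special twisted super Yangians of quasi-split type A}
We now take the setting of \cite{Lu}. The type is AIII, $V^i=\C v_i$ and $Gv_i=v_{i'}$. The vector $v_i$ has parity $|i|$, and $\s_i=(-1)^{|i|}=\s_{i'}$. A node $i\in\{1,\dots,n-1\}$ is odd if $\s_i\ne\s_{i+1}$. Put $\tau i=n-i$, $c_{ii}=\s_i+\s_{i+1}$, $c_{i,i+1}=c_{i+1,i}=-\s_{i+1}$, and $c_{ij}=0$ otherwise.

Write matrices as $\sum(-1)^{|i||j|+|j|}m_{ij}\otimes E_{ij}$, and let $f_{ij}$ and $d_i$ be the entries of $F$ and $D$. With $u_i=u+\rho_n/4-\rho_i/2$, define
\[
\sum_{r\ge0}b_{i,r}u^{-r-1}=\sqrt{-1}\,f_{i+1,i}(u_i),\qquad h_i(u)=1+\sum_{r\ge0}h_{i,r}u^{-r-1}=d_i(u_i)^{-1}d_{i+1}(u_i),
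\]
where the last expression is multiplied by $1\pm\s_{(n+1)/2}/(4u)$ if $\tau i=i\pm1$. These elements generate the special twisted super Yangian $\SY\subset\Y$. Put $\{x,y\}=xy+(-1)^{|x||y|}yx$, $h_{i,-1}=1$ and $h_{i,-2}=0$. Lu verifies in \cite[\S6]{Lu} that
\begin{gather}
[h_{i,r},h_{j,s}]=0,\qquad h_{\tau i,0}=-h_{i,0},\label{L1}\\
\begin{aligned}
[h_{i,r},b_{j,s}]-[h_{i,r-2},b_{j,s+2}]={}&\tfrac{c_{ij}-c_{\tau i,j}}2\{h_{i,r-1},b_{j,s}\}+\tfrac{c_{ij}+c_{\tau i,j}}2\{h_{i,r-2},b_{j,s+1}\}\\
&+\tfrac{c_{ij}c_{\tau i,j}}4[h_{i,r-2},b_{j,s}],
\end{aligned}\label{L2}\\
[b_{i,r+1},b_{j,s}]-[b_{i,r},b_{j,s+1}]=\tfrac{c_{ij}}2\{b_{i,r},b_{j,s}\}-2\delta_{\tau i,j}(-1)^r\s_ih_{j,r+s+1}.\label{L3}
\end{gather}

\begin{thm}\label{thm:qs}
For every symmetric parity sequence, $\SY$ is presented by the generators $h_{i,r},b_{i,r}$, the relations \eqref{L1}--\eqref{L3}, and the following relations for $b_i=b_{i,0}$:
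\begin{gather}
[b_i,b_j]=\delta_{\tau i,j}\s_ih_{j,0}\qquad(c_{ij}=0),\label{Z2}\\
[b_i,[b_i,b_j]]=4\delta_{\tau i,j}b_i-\delta_{\tau i,i}b_j\qquad(\text{$i$ an even node},\ j=i\pm1),\label{Z3}\\
\big[[b_{i+1},b_i],[b_i,b_{i-1}]\big]=2\delta_{\tau i,i+1}[b_i,b_{i-1}]+2\delta_{\tau i,i-1}[b_{i+1},b_i].\label{Z4}
\end{gather}
Relation \eqref{Z4} is imposed at every odd node $i$ with $1<i<n-1$.
\end{thm}

\begin{proof}
Let $y_{ij}=y_{i'j'}$ be the entries of $A$. Then $b_i=\sqrt{-1}\,y_{i+1,i}$, and \eqref{adj} gives
\[
[y_{ij},y_{kl}]=(-1)^{|i||j|+|i||k|+|j||k|}\big(\delta_{kj}y_{il}-\delta_{il}y_{kj}+\delta_{kj'}y_{i'l}-\delta_{il'}y_{kj'}\big).
\]
Relations \eqref{Z2}--\eqref{Z4} follow by substitution. For instance, if $\tau i=i+1$, then
\[
[b_{i+1},b_i]=-\s_{i+1}(y_{i+2,i}+y_{ii}-y_{i+1,i+1}),\qquad [b_i,b_{i-1}]=-\s_iy_{i+1,i-1}.
\]
Both $y_{i+2,i}$ and $y_{ii}$ commute with $y_{i+1,i-1}$, while $\ad y_{i+1,i+1}$ multiplies it by $2\s_{i+1}$. This gives \eqref{Z4} in that case.

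So the superalgebra $\mathbf S$ with the stated presentation maps onto $\SY$. Filter it by $\deg h_{i,r}=\deg b_{i,r}=r$, and let $\fL\subset\gr\mathbf S$ be the Lie superalgebra generated by the symbols. Comparing \eqref{L3} for $(i,\tau i)$ and $(\tau i,i)$, and using \eqref{L1}, gives $h_{\tau i,r}=(-1)^{r+1}h_{i,r}$ as in \cite[Lemma 2.2]{Lu}. Thus the $\bar h_{i,r}$ span an abelian subalgebra $\fD$, whose dimension in degree $r$ is at most $\dim(\mathfrak l_{(r)}\cap\mathfrak{sl}(V))$. By \eqref{L2},
\[
[\bar h_{i,r},\bar b_{j,s}]=\big(c_{ij}-(-1)^rc_{\tau i,j}\big)\bar b_{j,r+s}.
\]
Since $\str\chi=0$, the element $\chi$ is a combination of simple coroots. So there are numbers $\lambda_i$ with $\sum_i\lambda_ic_{ij}=1$ for all $j$. Then $\partial=\frac12\sum_i\lambda_i\ad\bar h_{i,1}$ sends $\bar b_{j,s}$ to $\bar b_{j,s+1}$.

Form $\fN$ as in Step 3 of the proof of Proposition~\ref{prop:span}. The left sides of \eqref{Z2}--\eqref{Z4} vanish in $\fN$, and they are defining relations of $\n$ by the Serre presentation of $\mathfrak{sl}(V)$ \cite{Zh}. By \eqref{L3} and Proposition~\ref{prop:lie}, $\fN$ is a quotient of $\n[z]$. Hence $\dim\fL_r\le\dim(\g_{(r)}\cap\mathfrak{sl}(V))$. The image of $\fL$ in $\gr\Y$ is $\mathfrak{sl}(V)[z]^\theta$. As in Theorem~\ref{thm:main}, it follows that $\gr\mathbf S\to\gr\Y$ is injective, and so $\mathbf S\cong\SY$.
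\end{proof}

\subsection{The additional quartic relations}
If no interior odd node has an odd neighbour, then \eqref{Z2}--\eqref{Z4} follow from the relations of \cite[Definition 2.1]{Lu}, and Theorem~\ref{thm:qs} recovers \cite[Theorem 5.1]{Lu}. We now show that the additional relations cannot be omitted in general.

Let $n\ge5$ be odd and $\s_i=(-1)^{i-1}$. All nodes are odd, so the algebra $\Yi^{\s}$ of \cite[Definition 2.1]{Lu} is defined by \eqref{L1}--\eqref{L3} and
\begin{equation}\label{L4}
[b_{i,r},b_{j,s}]=\delta_{\tau i,j}(-1)^r\s_ih_{j,r+s}\qquad(c_{ij}=0).
\end{equation}

\begin{prop}\label{prop:counter}
For these parity sequences, relation \eqref{Z4} with $i=2$ fails in $\Yi^{\s}$. Hence the map $\Yi^{\s}\to\SY$ of \cite[Theorem 5.1]{Lu} is not injective.
\end{prop}

\begin{proof}
We construct a module. For a word $w=j_1\cdots j_k$ in the nodes, attach a variable $x_a$ to the letter $j_a$. Variables always move with their letters. Let $\mathcal O_w$ be the localization of $\C[x_1,\dots,x_k]$ at all $x_a+x_b+t$, where $a\le b$ and $t\in\frac12\mathbb Z$. Let $\mathcal M$ be the quotient of $\bigoplus_w\mathcal O_w\,w$ by the span of the elements
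\begin{equation}\label{exch}
\phi\cdot\Big(\big(y-x-\tfrac{c_{ij}}2\big)\,w\,ij\,w'+\big(y-x+\tfrac{c_{ij}}2\big)\,w\,ji\,w'\Big).
\end{equation}
Here $\phi$ is any coefficient, $y$ and $x$ are the variables of the displayed letters $i$ and $j$, and the factor $y-x$ is omitted if $c_{ij}=0$.

Put $g_{ij}(x)=(x+c_{ij}/2)/(x-c_{ij}/2)$, so that $g_{ij}(-x)=g_{ij}(x)^{-1}$. Let $h_i(u)$ act on $\mathcal O_ww$ by the expansion at $u=\infty$ of
\[
\prod_ag_{ij_a}(u-x_a)\,g_{\tau i,j_a}(-u-x_a).
\]
Let $b_{i,r}=b_{i,r}^++b_{i,r}^-$. The operator $b^+_{i,r}$ prefixes the letter $i$ and multiplies by the $r$th power of its variable. The other operator is
\begin{multline*}
b^-_{i,r}(\phi w)=\s_i\sum_{m:\,j_m=\tau i}(-1)^{m-1}\Res_{x_m}\Big(\frac{2x_m(-x_m)^r\,\phi}{2x_m+c_{i,\tau i}/2}\\
\times\prod_{a\ne m}g_{ij_a}(-x_m-x_a)\prod_{a>m}g_{j_mj_a}(x_m-x_a)\Big)\,w_{\hat m}.
\end{multline*}
Here $w_{\hat m}$ is $w$ with its $m$th letter removed, and $\Res_{x_m}$ is the sum of the residues at the points of $x_a+\frac12\mathbb Z$, $a\ne m$. This sum is a divided difference of an element of $\mathcal O_w$, so it lies in $\mathcal O_{w_{\hat m}}$.

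These operators descend to $\mathcal M$. Only $b^-$ needs checking. Removing from \eqref{exch} a letter other than the two displayed ones gives another element of that form. The two terms that remove the displayed $i$ cancel, because they have opposite signs and
\begin{equation}\label{gid}
\big(y-x-\tfrac{c_{ij}}2\big)g_{ij}(y-x)=y-x+\tfrac{c_{ij}}2 .
\end{equation}
The two terms that remove the displayed $j$ cancel in the same way.

Relation \eqref{L1} is clear. In a term of $b_{j,s}^\pm$ the mode $s$ enters as $x^s$, where $x$ is the variable of the new letter, or minus the variable of the removed letter. In both cases the operator multiplies the eigenvalue of $h_i(u)$ by $\psi=g_{ij}(u-x)g_{\tau i,j}(-u-x)$. Relation \eqref{L2} is then the identity
\[
\big(u^2-x^2-\tfrac{c_{ij}c_{\tau i,j}}4\big)(\psi-1)=\big(\tfrac{c_{ij}-c_{\tau i,j}}2u+\tfrac{c_{ij}+c_{\tau i,j}}2x\big)(\psi+1).
\]

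Let $y$ and $x$ record the modes at the nodes $i$ and $j$ in this way. The terms of \eqref{L3} that are quadratic in $b$, moved to the left, are
\[
y^rx^s\Big(\big(y-x-\tfrac{c_{ij}}2\big)b_ib_j+\big(y-x+\tfrac{c_{ij}}2\big)b_jb_i\Big).
\]
The terms $b^+b^+$ vanish by \eqref{exch}. In the terms $b^-b^-$, fix the two letters that are removed. By \eqref{gid}, the two orders of removal give opposite integrands, and these have no pole at $y-x\in\frac12\mathbb Z$. So the two residues commute and the terms cancel. The mixed terms that remove a letter of the original word also cancel by \eqref{gid}.

There remain two terms in which $b^-$ removes the letter just created. They occur only for $j=\tau i$. Since $h_i(-x)=h_j(x)$ and $\s_j=-\s_i$, they are the sums of the residues of
\[
-2(-1)^r\s_i\,x^{r+s+1}h_j(x)
\]
at the points of $x_a+\frac12\mathbb Z$ and of $-x_a+\frac12\mathbb Z$, respectively. These are all the finite poles, so the total is $-2(-1)^r\s_ih_{j,r+s+1}$. This proves \eqref{L3}. For $c_{ij}=0$, the same computation without the factor $y-x$ proves \eqref{L4}. Thus $\mathcal M$ is a $\Yi^{\s}$-module.

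Define a functional by taking the coefficient of the word $2321$ and evaluating it at a point with $x_1$ irrational and $x_a-x_{a+1}=c_{j_aj_{a+1}}/2$ for $a=1,2,3$. This is the specialization that occurs in the wheel conditions for shuffle algebras \cite{Ts}. The functional kills \eqref{exch}, since consecutive letters of $2321$ have $c_{ij}\ne0$. Apply both sides of \eqref{Z4} with $i=2$ to the empty word. The right side gives words of length at most two. On the left side, the part of length four is
\[
(32+23)(21+12)-(21+12)(32+23),
\]
and the functional takes the value $1$ on it.
\end{proof}

\section{Relations between Gaussian generators}\label{sec:rel}

This section uses only the definitions of Section~\ref{sec:Dr} and the results of Sections~\ref{sec:R} and~\ref{sec:G}. It completes the proof of Theorem~\ref{thm:main}.

\begin{prop}\label{prop:rel}
The matrices $A$, $B(u)$ and $D(u)$ over $\Y$ satisfy \eqref{D1}--\eqref{S1}.
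\end{prop}

\subsection{Cartan and Serre relations}
Relations \eqref{D1} and \eqref{D2} are contained in Corollary~\ref{cor:levi}. In type AI/II, \eqref{D3} is the first diagonal block of \eqref{unit}. In the other types, \eqref{unit} says that
\[
(1-c^2u^{-2})E(u)^{-1}D(u)^{-1}F(u)^{-1}=GF(-u)G\cdot GD(-u)G\cdot GE(-u)G.
\]
Both sides are products of an upper unitriangular, a block diagonal and a lower unitriangular matrix. Their diagonal factors must agree, which is \eqref{D3}.

Relation \eqref{S0} follows from the coefficient of $v^{-1}$ in \eqref{adj}. In type BCD, the coefficient of $v^{-1}$ in \eqref{shift} shows that $\widehat A^{[k]}=(X^{(1)})^{[k]}$. So \eqref{S1} is the part of heights $(1,2)$ in the coefficient of $v^{-2}$ in \eqref{adj}.

\subsection{Relations between Cartan and root currents}
By \eqref{adj}, $[B_1^{(0)},X_2(v)]=[p+q,X_2(v)]$. Apply \eqref{var} in the second factor, with $\delta=\ad B_1^{(0)}$ and $W=W'=p+q$. The parts of heights $0$ and $1$ are
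\begin{align}
[B_1^{(0)},D_2]&=[p,F_2^{[1]}]D_2+D_2[q,E_2^{[-1]}],\label{z0}\\
[B_1^{(0)},F_2^{[1]}]&=[p,F_2^{[2]}]-F_2^{[1]}[p,F_2^{[1]}]+q-D_2qD_2^{-1},\label{z1}
\end{align}
where all series have argument $v$. The operator $\sum_{r\ge0}u^{-r-1}\partial^r$ sends $B^{(0)}$ to $B(u)$ and $B(v)$ to $B(u,v)$. Since $\partial D=0$, applying it to \eqref{z0} and using \eqref{FB} gives \eqref{BD}.

\subsection{Relations between root currents}
Call a series $\Xi=\sum_{r,s\ge0}\Xi_{r,s}u^{-r-1}v^{-s-1}$ \emph{covariant} if $\partial\Xi\simeq(u+v)\Xi$, that is, if
\[
\partial\Xi_{r,s}=\Xi_{r+1,s}+\Xi_{r,s+1}.
\]
A covariant series is determined by its coefficient of $u^{-1}$. Covariance is preserved when we multiply by a polynomial in $u,v$ and keep only the terms with negative powers of both variables.

Fix $a\le b$ in $\I$. We claim that $\Gamma=\Gamma^{ba}$ is covariant. Every expression bilinear in $B(u)$ and $B(v)$ is covariant, and this covers the first term. For the second term, the identities $(\partial-u)B(u,v)=-B(v)$ and $(\partial-v)B(u,v)=-B(u)$ give
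\[
(\partial-u-v)\big((u-v)B_2^a(u,v)p^bB_2^a(u,v)\big)=B_2^a(u)p^bB_2^a(u)-B_2^a(v)p^bB_2^a(v)\simeq0 .
\]
The third term has coefficients $(-1)^r(H^{ba})^{(r+s)}$, so it is covariant because $\partial D=0$.

Write $\Gamma=\sum_r\Gamma_r(v)u^{-r-1}$. Then
\[
\Gamma_0(v)=[B_1^{(0)}\pi_1^b,B_2^a(v)]+B_2^a(v)p^bB_2^a(v)+H^{ba}(v)-q^{ba}.
\]
We have $p^b\pi_2^e=0$ unless $e=b+1$, or the type is BCD and $e=b'$. In particular $p^b\pi_2^a=0$, and $p^b\pi_2^{a+2}=0$ unless $a,b$ are linked. Multiply \eqref{z1} on the right by $\pi_1^b\pi_2^a$ and replace $v$ by $v-\gamma_a$. The result is
\[
\Gamma_0(v)=p^bF_2^{[2]}(v-\gamma_a)\pi_2^a .
\]
If $a,b$ are not linked, then $\Gamma_0=0$. Hence $\Gamma=0$ by covariance, which is \eqref{BB1}.

Suppose that $a,b$ are linked. The part of \eqref{dFE} of height $2$ gives
\[
(\partial-2v-\gamma_a-\gamma_{a+1})F^{[2]}(v)\pi^a\simeq-B^{(0)}F^{[1]}(v)\pi^a .
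\]
Replace $v$ by $v-\gamma_a$, and use $\partial\Gamma_0\simeq\Gamma_1+v\Gamma_0$. We obtain
\[
\Gamma_1(v)+(\gamma_a-\gamma_{a+1}-v)\Gamma_0(v)\simeq-p^bB_2^{(0)}B_2^a(v).
\]
This is the coefficient of $u^{-1}$ in \eqref{BB2}. After truncation both sides of \eqref{BB2} are covariant, so \eqref{BB2} holds. This completes the proof of Proposition~\ref{prop:rel}. \qed

\begin{thebibliography}{AACDFR}

\bibitem[AACDFR]{AACDFR} D. Arnaudon, J. Avan, N. Cramp\'e, A. Doikou, L. Frappat, E. Ragoucy, \emph{Classification of reflection matrices related to (super) Yangians and application to open spin chain models}, Nuclear Phys. B \textbf{668} (2003).

\bibitem[AACFR]{AACFR} D. Arnaudon, J. Avan, N. Cramp\'e, L. Frappat, E. Ragoucy, \emph{R-matrix presentation for super-Yangians $Y(osp(m|2n))$}, J. Math. Phys. \textbf{44} (2003).

\bibitem[AMR]{AMR} D. Arnaudon, A. Molev, E. Ragoucy, \emph{On the R-matrix realization of Yangians and their representations}, Ann. Henri Poincar\'e \textbf{7} (2006).

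\bibitem[BR]{BR} C. Briot, E. Ragoucy, \emph{Twisted superYangians and their representations}, J. Math. Phys. \textbf{44} (2003).

\bibitem[BK]{BK} J. Brundan, A. Kleshchev, \emph{Parabolic presentations of the Yangian $Y(\gl_n)$}, Comm. Math. Phys. \textbf{254} (2005).

\bibitem[FT]{FT} R. Frassek, A. Tsymbaliuk, \emph{Orthosymplectic Yangians}, arXiv:2311.18818.

\bibitem[Go]{Go} L. Gow, \emph{Gauss decomposition of the Yangian $Y(\gl_{m|n})$}, Comm. Math. Phys. \textbf{276} (2007).

\bibitem[GR]{GR} N. Guay, V. Regelskis, \emph{Twisted Yangians for symmetric pairs of types B, C, D}, Math. Z. \textbf{284} (2016).

\bibitem[HT]{HT} K. Hong, A. Tsymbaliuk, \emph{Rank reduction in orthosymplectic types}, arXiv:2610.37460.

\bibitem[HL]{HL} B. Huang, K. Lu, \emph{Quasi-split iYangians: minimalistic presentations and coideal structures}, arXiv:2609.08269.

\bibitem[JLM]{JLM} N. Jing, M. Liu, A. Molev, \emph{Isomorphism between the R-matrix and Drinfeld presentations of Yangian in types B, C and D}, Comm. Math. Phys. \textbf{361} (2018).

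\bibitem[Le]{Le} S. Levendorskii, \emph{On generators and defining relations of Yangians}, J. Geom. Phys. \textbf{12} (1993).

\bibitem[Lu23]{Lu1} K. Lu, \emph{Twisted super Yangians of type AIII and their representations}, arXiv:2311.16373.

\bibitem[Lu26]{Lu} K. Lu, \emph{Twisted super Yangians of quasi-split type A}, arXiv:2607.16594.

\bibitem[LPTTW]{LPTTW} K. Lu, Y.-N. Peng, L. Tappeiner, L. Topley, W. Wang, \emph{Shifted twisted Yangians and finite W-algebras of classical type}, arXiv:2505.03316.

\bibitem[LWZ1]{LWZ1} K. Lu, W. Wang, W. Zhang, \emph{A Drinfeld type presentation of twisted Yangians}, arXiv:2308.12254.

\bibitem[LWZ2]{LWZ2} K. Lu, W. Wang, W. Zhang, \emph{Affine $\imath$quantum groups and twisted Yangians in Drinfeld presentations}, arXiv:2406.05067.

\bibitem[LZ]{LZ} K. Lu, W. Zhang, \emph{A Drinfeld type presentation of twisted Yangians of quasi-split type}, arXiv:2408.06981.

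\bibitem[MR]{MR} A. Molev, E. Ragoucy, \emph{Representations of reflection algebras}, Rev. Math. Phys. \textbf{14} (2002).

\bibitem[NW]{NW} K.-H. Neeb, F. Wagemann, \emph{The second cohomology of current algebras of general Lie algebras}, Canad. J. Math. \textbf{60} (2008).

\bibitem[Ol]{Ol} G. Olshanski, \emph{Twisted Yangians and infinite-dimensional classical Lie algebras}, in: Quantum Groups (Leningrad, 1990), Lecture Notes in Math. \textbf{1510}, Springer, 1992.

\bibitem[Pe]{Pe} Y.-N. Peng, \emph{Parabolic presentations of the super Yangian $Y(\gl_{M|N})$ associated with arbitrary 01-sequences}, Comm. Math. Phys. \textbf{346} (2016).

\bibitem[RS]{RS} E. Ragoucy, G. Satta, \emph{Analytical Bethe ansatz for closed and open $gl(M|N)$ super-spin chains in arbitrary representations and for any Dynkin diagram}, J. High Energy Phys. (2007), no. 9, 001.

\bibitem[Re1]{Re1} V. Regelskis, \emph{Twisted Yangians of split types BI, CI, DI and Drinfeld type current relations}, arXiv:2607.14692.

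\bibitem[Re2]{Re2} V. Regelskis, \emph{Twisted Yangians of quasi-split type DI and Drinfeld type current relations}, arXiv:2611.08357.

\bibitem[Sk]{Sk} E. Sklyanin, \emph{Boundary conditions for integrable quantum systems}, J. Phys. A \textbf{21} (1988).

\bibitem[Ts]{Ts} A. Tsymbaliuk, \emph{Shuffle algebra realizations of type A super Yangians and quantum affine superalgebras for all Cartan data}, arXiv:1909.13732.

\bibitem[Zh]{Zh} R. B. Zhang, \emph{Serre presentations of Lie superalgebras}, in: Advances in Lie Superalgebras, Springer INdAM Ser. \textbf{7}, Springer, 2014.

\bibitem[Zu]{Zu} P. Zusmanovich, \emph{The second homology group of current Lie algebras}, Ast\'erisque \textbf{226} (1994).

\end{thebibliography}
\end{document}
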